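# The value of exponential memory in repeated games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two players repeat a finite zero-sum game using automata with $n$ and $m\ge n$ states. The asymptotic value is known when $m$ is subexponential in $n$, and when $m$ is a sufficiently large exponential. We settle the range in between. For every game and every $x$, the value converges as $(\ln m)/n\to x$. The limit is continuous in $x$, is given by a variational formula, and is computable. This yields a two-player folk theorem at every exponential rate. We also show that the rate–distortion bound obtained from random periodic play is not the limit: in matching pennies it is too small by an unbounded factor.

## 1. Introduction

Let $g:A\times B\to[0,1]$ be a finite zero-sum game in which player 1 maximizes. Write $\operatorname{val}$ for its mixed value, and $v_*=\max_a\min_b g(a,b)$.

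An *automaton* of player 1 has finitely many states, an initial state, outputs $\lambda(q)\in A$, and transitions $\delta(q,b)$ for $b\in B$. Automata of player 2 are defined symmetrically. The payoff of a pair of automata is the limit of the average stage payoffs. This is the machine game studied by Rubinstein [10] and Chen [2], whose players prefer simpler machines. We ask how much payoff a given amount of complexity buys.

Let $V(n,m)$ be the mixed value when player 1 chooses an automaton with at most $n$ states and player 2 chooses one with at most $m$ states. The automata themselves are deterministic.

### Previous results

- Ben-Porath [1] proved that $V(n,m)\to\operatorname{val}$ if $m\ge n$ and $\ln m=o(n)$. He also proved that $e^{O(n\ln n)}$ states suffice to hold player 1 to $v_*$.
- Neyman [6] reduced the latter bound to $e^{O(n)}$. Neyman and Spencer [8] proved that $V(n,m)\to v_*$ if $\liminf(\ln m)/n>\ln\min(|A|,|B|)$, and that this constant is sharp for some games. See also Makarov [5].
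- When $(\ln m)/n\to x$, a random periodic sequence of actions asymptotically guarantees player 1 the rate–distortion bound
$$\max_{p\in\Delta(A)}\ \min\{\mathbb E\,g(a,b):\ a\sim p,\ I(a;b)\le x\},$$
where $I$ is mutual information in nats (Neyman [7]).

The whole transition from $\operatorname{val}$ to $v_*$ therefore occurs at $m=e^{xn}$. Neyman [6] raised the problem of determining the behavior in this range. To my knowledge, neither the existence of a limit nor its continuity was known there, even for matching pennies.

### The formula

View an automaton of player 1 as a directed graph. The edge $(q,b)$ leads from $q$ to $\delta(q,b)$ and has payoff $g(\lambda(q),b)$.

A *maze* is such an automaton in which some edges may lead to an *exit*, where play stops. It is *$v$-safe* if each of its cycles has mean payoff at least $v$.

Let $\tau$ be a possibly mixed strategy of player 2. It has unlimited memory and observes actions, but not states. For $v\in[0,1]$, $\beta>0$ and a maze $\Gamma$, put
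$$\zeta(\tau,\Gamma)=\mathbb E\big[e^{-\beta\Sigma}\,\mathbf 1_{\{T<\infty\}}\big],\qquad \Sigma=\sum_{t=1}^T(g_t-v),$$
where $T$ is the exit time and $g_t$ is the payoff at stage $t$. Define
$$z_k(v,\beta)=\sup_\tau\ \min\{\zeta(\tau,\Gamma):\ \Gamma\text{ is $v$-safe with at most $k$ states}\},$$
$$R(v)=\sup_{k\ge1,\ \beta>0}\ -\frac1k\ln z_k(v,\beta).$$
Finally, set $f(0)=\operatorname{val}$ and
$$f(x)=\sup\{v\in[0,1]:R(v)>x\}\qquad(x>0).$$
A one-state maze with no exit shows that $R(v_*)=\infty$. Hence $f\ge v_*$.

### New results

**Theorem 1.** For every finite zero-sum game,
$$\lim_{n\to\infty}\ \sup_{m\ge n}\ \Big|V(n,m)-f\Big(\frac{\ln m}{n}\Big)\Big|=0 .$$
Moreover:

1. The function $f$ is continuous and nonincreasing on $[0,\infty)$, and equals $v_*$ for $x\ge\ln|B|$.
2. If $(\ln m)/n\to x>0$, player 2 needs no randomization. A single $m$-state automaton holds every $n$-state automaton to $f(x)+o(1)$.
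3. Given rational $g$ and rational $x>0$, one can compute $f(x)$ to any prescribed accuracy.

For a general two-player game with payoffs $u_1,u_2\in[0,1]$, let $\mathcal F$ be the convex hull of the payoff vectors. Write $f_g$ for the function associated with $g$, and set
$$d_1(x)=f_{u_1}(x),\qquad d_2(x)=1-f_{1-u_2}(x).$$

**Theorem 2 (folk theorem).** Let $m\ge n\to\infty$ and $(\ln m)/n\to x\in[0,\infty)$. Suppose some $y\in\mathcal F$ has $y_i>d_i(x)$ for $i=1,2$. Then the set of mixed Nash equilibrium payoffs of the machine game converges in Hausdorff distance to
$$\{y\in\mathcal F:\ y_1\ge d_1(x),\ y_2\ge d_2(x)\}.$$

An automaton is *oblivious* if its transitions ignore the opponent's action. Such automata are asymptotically optimal for player 1 in both previously solved regimes. They need not be optimal in between.

**Theorem 3.** In matching pennies, with $A=B=\{0,1\}$ and $g(a,b)=\mathbf 1_{\{a\ne b\}}$, there is $c>0$ such that for all small $y>0$,
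$$f(\ln2-y)\ \ge\ \frac{c\,y}{\ln\ln(1/y)} .$$
At the same rate, mixtures of oblivious automata asymptotically guarantee exactly the rate–distortion bound, which is $(1+o(1))\,y/\ln(1/y)$ as $y\to0$.

The lower bound in Theorem 1 comes from joining independent random mazes in a ring. The main work is the upper bound, since an arbitrary automaton need not resemble a ring. We find small mazes inside it and steer play through them, paying for each state essentially only once before a good cycle closes.

We use one elementary fact throughout. If $0\le v\le u\le1$, then the first $T$ steps of any play in a $u$-safe maze with at most $k$ states satisfy
$$\sum_{t\le T}(g_t-v)\ge(u-v)T-k. \tag{1}$$
Indeed, erasing cycles leaves at most $k$ steps.

## 2. The lower bound

The construction extends Ben-Porath's random cycle.

**Proposition 4.** If $R(v)>x\ge0$, there is $x'>x$ such that $V(n,m)\ge v-o(1)$, uniformly over $m\le e^{x'n}$.

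*Proof.* Choose $k,\beta$ and $\rho>x'>x$ with $z_k(v,\beta)<e^{-\rho k}$. There are finitely many mazes with at most $k$ states, and $\zeta$ is bounded on the $v$-safe ones by (1). The minimax theorem gives a distribution $\mu$ on these $v$-safe mazes such that $\mathbb E_\mu\zeta(\tau,\Gamma)\le e^{-\rho k}$ for every $\tau$.

Player 1 draws $L=\lfloor n/k\rfloor$ independent mazes from $\mu$. He directs the exit of each to the initial state of the next, cyclically.

Fix an automaton of player 2 and one of its states $s$. Consider a lap of the ring begun with player 2 in state $s$. On entry to each maze, his continuation strategy depends only on the preceding mazes. Conditioning successively gives
$$\mathbb E\Big[\exp\Big(-\beta\sum_{\rm lap}(g_t-v)\Big)\mathbf 1_{\{\text{lap completed}\}}\Big]\le e^{-\rho kL}.$$
Apply Markov's inequality and a union bound over $s$. With probability at least $1-me^{-\rho kL}=1-o(1)$, every completed lap has mean payoff above $v$. If play completes only finitely many laps, it eventually stays in one maze, and its mean payoff is at least $v$ by safety. ∎

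## 3. The upper bound

For $u\ge v$, define $z_k(v,\beta;u)$ like $z_k(v,\beta)$, but minimizing only over $u$-safe mazes. Thus $z_k(v,\beta;u)\ge z_k(v,\beta)$.

**Proposition 5.** Let $r>0$ and $0<\varepsilon\le1/3$. There are an integer $k$, a finite set $\mathcal B$ of positive rationals, and $r'<r$, all depending only on $|A|,|B|,r,\varepsilon$, with the following property. Suppose $v_*\le v\le1-3\varepsilon$ and
$$z_k(v,\beta;v+2\varepsilon)>\tfrac12e^{-rk}\qquad\text{for all }\beta\in\mathcal B. \tag{2}$$
Then for all large $n$, some automaton with at most $e^{r'n}$ states holds every automaton with at most $n$ states to $v+3\varepsilon$. For rational $r,\varepsilon$, both $k$ and $\mathcal B$ are computable.

The strict inequality $r'<r$ is what will give convergence and continuity at every rate.

### 3.1 Trying scripts

A *plan* is a pure strategy of player 2 for a specified finite, positive number of stages. A *script* consists of two sequences of plans: a *tail*, played once, and a nonempty *loop*, played repeatedly. Each plan starts from an empty history. A script *succeeds at level $u$* from a state of the opponent if every repetition of its loop has mean payoff at most $u$.

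The next lemma is the guess-and-check method of [5, 6, 8].

**Lemma 6.** Fix a finite set of plans. Let $\mathcal M$ be a family of automata with at most $n$ states. Suppose a random script, with at most $2n$ plans in each part, succeeds at level $u$ with probability at least $p$ from every state of every $M\in\mathcal M$. Then for large $n$, one automaton with $n^{O(1)}/p$ states holds all of $\mathcal M$ to $u$.

*Proof.* Draw $\lceil n^2/p\rceil$ independent scripts and run them in order. Abandon a script as soon as a repetition of its loop has mean above $u$. If all are abandoned, play a constant action.

Each script needs $n^{O(1)}$ states. These record the current plan, the history within it, and the counts of action pairs in the current repetition.

Against a fixed $M$, the state in which a script begins depends only on earlier scripts. So all scripts are abandoned with probability at most $e^{-n^2}$. There are $e^{O(n\ln n)}$ automata $M$, so some draw works against all of them. ∎

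### 3.2 A distribution on plans

Assume the hypotheses of Proposition 5, and write $v_j=v+j\varepsilon$. For a large integer $H$, set
$$K=H^4,\qquad k=K+H^2,\qquad \ell=\lceil\ln H\rceil,\qquad T_0=K\ell^3,\qquad \kappa=rK-\frac{\varepsilon K}{2\ell^3}.$$
Let $\mathcal B$ consist of the multiples of $1/K$ in $[\ell^{-2},\ell^2]$.

In estimates involving $H$, implied constants are effective and depend only on $|A|,|B|,r,\varepsilon$. The notation $\tilde O$ also hides powers of $\ell$. We fix $H$ large enough for these estimates, and only then let $n\to\infty$.

In this subsection and the next, a *small maze* means a $v_2$-safe maze with at most $k$ states.

**Base strategies.** For each $\beta\in\mathcal B$, choose a strategy $\tau_\beta$ witnessing (2). By (1), plays longer than $T_0$ contribute at most
$$\exp\big(-\ell^{-2}(2\varepsilon T_0-k)\big)\le\tfrac14e^{-rk}.$$
So in every small maze,
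$$\mathbb E_{\tau_\beta}\big[e^{-\beta\Sigma}\mathbf 1_{\{T\le T_0\}}\big]\ge\tfrac14e^{-rk}. \tag{3}$$

We use one further base strategy $\tau_0$, the halving algorithm [4]. It predicts the next output by plurality vote among the small mazes consistent with the history, and plays a best reply to the prediction.

There are $e^{O(K\ell)}$ small mazes, and each wrong prediction eliminates at least half of those remaining. A correct prediction gives payoff at most $v_*\le v$. Thus all partial sums of $g_t-v$ are at most $O(K\ell)$. By (1), $\tau_0$ exits every small maze with
$$T=O(K\ell)\le T_0,\qquad \Sigma\le O(K\ell). \tag{4}$$

**Schedules.** A *schedule* specifies:

- a length $T\le T_0$;
- a table of at most $|B|H^2$ words over $B$, each of length at most $3H/\varepsilon$;
- at most $T_0/H$ distinct stages, each assigned a table entry.

A pure strategy and a schedule define a plan. Run the strategy for $T$ stages, but after each listed stage insert the assigned word, hiding the inserted stages from the strategy. There are $\exp(\tilde O(H^3))$ schedules.

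**The distribution $\nu$.** With probability $1/3$ each, choose a plan in one of three ways.

1. Play one uniformly random action.
2. Choose a length uniformly from $\{1,\dots,k\}$ and play a uniformly random word of that length.
3. Choose a base strategy uniformly, draw a pure strategy from it, and combine it with an independent uniformly random schedule.

The distribution $\nu$ has finite support. It depends neither on $n$ nor on the opponent.

**Weights and costs.** Fix an automaton $M$ of player 1. The *weight* of a walk $P$ in $M$ is
$$W(P)=\sum_{\text{steps of }P}(g_t-v_1).$$
Call two walks equivalent if they have the same start, end, length and total payoff. The *cost* of $P$ is
$$c(P)=-\ln\nu\{\text{plans that produce, from the start of $P$, a walk equivalent to }P\}.$$
A *move* is a walk of finite cost. Lengths and costs of moves are bounded by constants independent of $n$ and $M$. A single step costs at most $\ln(3|B|)$. A walk of length $L\le k$ has
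$$c\le\ln(3k)+L\ln|B|. \tag{5}$$

Fix a best reply to each action in $A$. A *greedy step* plays this reply to the output of the current state. Its payoff is at most $v_*$, so its weight is at most $-\varepsilon$.

### 3.3 Making local progress

A *potential* on a set $C$ of states is a function $\phi$ satisfying
$$\phi(q')\ge\phi(q)+v_2-g(\lambda(q),b) \tag{6}$$
whenever $q$ and $q'=\delta(q,b)$ lie in $C$. We call $\phi$ the height. Inside $C$, any step lowers the height by at most $1$, and a greedy step raises it by at least $\varepsilon$.

Order $C$ by increasing height, breaking ties arbitrarily. Let $Z(q)$ be the set of states preceding $q$ that have height at least $\phi(q)-H$. Call $q$ *crowded* if $|Z(q)|>H^2$.

A walk from $q$ *advances* if it visits a state outside $C$, or if it ends at least $K$ places after $q$ in the order.

**Lemma 7.** If $q\in C$ is not crowded, there is a distribution on advancing moves from $q$ with $\mathbb EW\le0$ and $\mathbb Ec\le\kappa$.

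*Proof.* Let $y=\phi(q)$ and $Z=Z(q)$. Let $U$ consist of $q$ and the next $K-1$ states in the order, or as many as exist.

*Building a maze.* We define a maze $\Gamma$ on $Z\cup U$ with initial state $q$. Keep all edges within $Z\cup U$. Edges to states outside $C$, or after $U$, become exits.

Every other edge is a *fall*. A fall starts in $Z$ and ends at a height in $[y-H-1,\,y-H)$. From its endpoint, take greedy steps until reaching a state that is outside $C$ or does not precede $q$. This *recovery* takes at most $3H/\varepsilon$ steps. Redirect the fall to the state reached if that state is in $U$, and to the exit otherwise.

Redirection raises the height of the target, so (6) holds on all internal edges of $\Gamma$. Summing (6) around cycles shows that $\Gamma$ is a small maze.

*Translating plays back to $M$.* An exiting play of $\Gamma$ of length $T$ has at most $T/H$ falls. Indeed, the height is at least $y$ at the start and after each non-exiting fall.

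Insert the recovery after each fall. This gives an advancing walk in $M$, the *expansion* of the play. Its length is at most $4T/\varepsilon$, and
$$W\le\Sigma-\varepsilon T. \tag{7}$$

For an exiting play with $T\le T_0$, let its *type* record the counts of action pairs, the last edge, and the times and edges of all falls. There are $\exp(\tilde O(H^3))$ types. Plays of one type have equivalent expansions. These expansions are all produced by one schedule, whose table lists the recovery words of the at most $|B|H^2$ falls.

Consequently, if a base strategy produces a type with probability $p>0$, then the expansions of that type satisfy
$$c\le-\ln p+\tilde O(H^3). \tag{8}$$

*Choosing the distribution.* Suppose first that some play exits in fewer than $K/\ell$ steps. Append $O(K/\ell)$ greedy steps to its expansion to make the weight nonpositive. The walk still advances. By (5), it costs $O(K/\ell)\le\kappa$, and we are done.

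Assume now that every exiting play has $T\ge K/\ell$. There are finitely many moves from $q$. By linear programming duality, it suffices to find, for each $\beta\ge0$, an advancing move with
$$c+\beta W\le\kappa .$$

*Case $\beta\le\ell^{-2}$.* Expand the play of $\tau_0$. By (4), (7) and (8),
$$c+\beta W\le\tilde O(H^3)+O(K/\ell)\le\kappa.$$

*Case $\beta\ge\ell^2$.* Play greedily. The height increases, so there are no falls and $T\le k$. By (5),
$$c+\beta W\le O(K)-\varepsilon K\ell\le\kappa.$$

*Case $\ell^{-2}<\beta<\ell^2$.* Choose $\beta'\in\mathcal B$ within $1/K$ of $\beta$. By (3) and the bound on the number of types, some type has a probability $p$ under $\tau_{\beta'}$ satisfying
$$-\ln p+\beta'\Sigma\le rk+\tilde O(H^3).$$
By (7) and (8), an expansion of that type has
$$c+\beta'W\le rk+\tilde O(H^3)-\beta'\varepsilon T\le rK+\tilde O(H^3)-\varepsilon K/\ell^3 .$$
Since $|W|=\tilde O(K)$, replacing $\beta'$ by $\beta$ adds only $\tilde O(1)$. As $K=H^4$, the result is at most $\kappa$. ∎

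### 3.4 Decomposing an arbitrary automaton

Let $M$ have at most $n$ states, and let $\operatorname{dist}$ denote directed distance in $M$. Put
$$d=\lceil n^{0.99}\rceil,\qquad D=3d,\qquad \Delta=6D/\varepsilon,\qquad N=\lceil2\Delta/\varepsilon\rceil .$$
All four are $o(n)$. The next lemma is a simple relative of directed cut lemmas such as that of [11].

**Lemma 8.** There is a set $S$ of at most $n^{0.03}$ states, called *hubs*, such that every finite distance in $M-S$ is less than $D$.

*Proof.* Suppose the remaining graph has a shortest path $p_0,\dots,p_{3d}$. Delete the smallest of the breadth-first layers at distances $d,\dots,2d-1$ from $p_0$. It has at most $n/d$ states.

Afterwards none of $p_0,\dots,p_{d-1}$ can reach any of $p_{2d},\dots,p_{3d-1}$. So the number of ordered reachable pairs drops by at least $d^2$. The process stops after at most $n^2/d^2$ rounds, having deleted at most $(n/d)^3$ states. ∎

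**Easy states.** A state is *easy* if it can reach, within $N$ steps, a nonempty closed walk of length at most $2N$ and mean payoff at most $v_3$.

**Classes.** For a non-hub $q$, let $X(q)$ be the set of hubs that can be the first hub on a walk from $q$. Let $Y(q)$ be the set of hubs that can be the last hub on a walk to $q$. By Lemma 8,
$$\operatorname{dist}(q,s)\le D\ \text{ for }s\in X(q),\qquad \operatorname{dist}(s',q)\le D\ \text{ for }s'\in Y(q). \tag{9}$$

Along a hub-free walk, $X$ can only shrink and $Y$ can only grow. So the pair $(X,Y)$ changes at most $2|S|$ times and never returns to a value it has left.

Partition the states that are neither hubs nor easy into *classes* according to $(X,Y)$. For a class $C$, let $C^+$ consist of $C$ and all non-easy states $p$ such that
$$\operatorname{dist}(p,q)\le\Delta\ \text{ and }\ \operatorname{dist}(q,p)\le\Delta\qquad\text{for all }q\in C.$$

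**Lemma 9.** Each $C^+$ has a potential $\phi_C$.

*Proof.* Any two states on a cycle in $C^+$ are within distance $2\Delta$ in both directions. If $C^+=C$, this follows from Lemma 8. Otherwise, connect two states of $C$ through a state of $C^+\setminus C$, and two states of $C^+\setminus C$ through a state of $C$. Mixed pairs are within distance $\Delta$.

Suppose such a cycle has mean payoff below $v_2$. By averaging over starting points, some $N$ consecutive steps around it have mean below $v_2$; these steps may wrap around several times. Close them up with at most $2\Delta\le\varepsilon N$ further steps. The resulting closed walk has length at most $2N$ and mean at most $v_3$. Its starting state is then easy, a contradiction.

Thus every cycle in $C^+$ has mean at least $v_2$. Let $\phi_C(p)$ be the maximum of $\sum(v_2-g_t)$ over walks in $C^+$ ending at $p$, including the empty walk. It is finite and satisfies (6). ∎

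We order each class $C$, and define crowding in it, using the restriction of $\phi_C$ to $C$.

### 3.5 Closing a good loop

**Lemma 10.** For large $n$, from every state $q_0$ of $M$ there is a walk consisting of a tail followed by a nonempty closed walk of mean payoff at most $v_3$. Each part is a concatenation of at most $2n$ moves, and the total cost of these moves is at most $(r-\varepsilon/(3\ell^3))\,n$.

*Proof.*

**Step 1: a walk with small fluctuations.** Starting from $q_0$, make $n$ successive random moves. At an uncrowded state of a class, use Lemma 7. At any other state, take one greedy step.

Every move has conditional expected weight at most zero, and weights and costs are bounded. Apply the Azuma–Hoeffding inequality [3] and a union bound over the $O(n^2)$ runs of consecutive moves. For large $n$, there is an outcome in which every run has

- total weight at most $n^{2/3}$, and
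- total cost at most $n^{2/3}$ above the sum of its conditional expected costs.

Fix this outcome, and write the concatenated walk, step by step, as $q_0,q_1,\dots$. Every subwalk has weight at most $F:=2n^{2/3}$. Note that $F\le D$.

Call a time $t'$ *final* if $q_{t'}$ is easy, or if some $t<t'$ satisfies
$$\operatorname{dist}(q_{t'},q_t)\le2D,\qquad \varepsilon(t'-t)\ge F+\operatorname{dist}(q_{t'},q_t). \tag{10}$$
A move is *early* if it ends strictly before the first final time. If there is no final time, all moves are early. Steps 2–4 concern only the early moves.

**Step 2: few moves are irregular.** Call an early move *regular* if all its states lie in one class and it starts more than $F/\varepsilon$ steps after every preceding visit to a hub.

By (10), any two visits to the same hub are less than $F/\varepsilon$ steps apart. So there are $O(F|S|)$ hub visits, and $O(F|S|)$ times within $F/\varepsilon$ steps after a hub visit. Each hub-free stretch has at most $2|S|$ changes of class, and no easy state is visited. The number of irregular early moves is therefore $O(F(|S|+1)^2)=o(n)$.

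**Step 3: progress in a class is never lost.** Consider two regular moves in the same class $C$. Suppose the first ends at time $t_0$ and the second starts at time $t_1\ge t_0$. We claim that $q_{t_1}$ does not precede $q_{t_0}$ in the order on $C$.

If no hub is visited in between, monotonicity of $(X,Y)$ keeps the whole stretch in $C$. Every move in the stretch then goes forward in the order, and the claim holds.

Otherwise, let $s=q_t$ and $s'=q_{t'}$ be the first and last hubs of the stretch. For every $q\in C$ we have $s\in X(q)$ and $s'\in Y(q)$. So $\operatorname{dist}(s',s)\le2D$ by (9). Since $t'$ is not final,
$$t'-t\le(F+2D)/\varepsilon\le3D/\varepsilon .$$

Take any state $p$ on the stretch and any $q\in C$.

- If $p$ occurs no later than time $t'$, it reaches $s'$ within $D+3D/\varepsilon$ steps.
- If $p$ occurs later, it reaches $q_{t_1}$ within $D$ steps, then $s$ within $D$ steps, then $s'$ within $3D/\varepsilon$ steps.

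From $s'$ one reaches $q$ within $D$ steps. Hence $\operatorname{dist}(p,q)\le3D+3D/\varepsilon\le\Delta$. The time-reversed argument gives $\operatorname{dist}(q,p)\le\Delta$.

So the stretch lies in $C^+$. Summing (6) along it gives
$$\phi_C(q_{t_1})-\phi_C(q_{t_0})\ge\varepsilon(t_1-t_0)-F>0,$$
where the last inequality holds because the second move is regular. This proves the claim.

**Step 4: counting.** Each regular move from an uncrowded state of $C$ goes forward at least $K$ places. By Step 3 there are at most $|C|/K$ such moves.

Again by Step 3, the regular moves from crowded states $q\in C$ have starting heights at least $\varepsilon$ apart. So a state of $C$ lies in at most $H/\varepsilon+1$ of the corresponding sets $Z(q)$. Each of these sets has more than $H^2$ elements. Hence there are at most $|C|(H/\varepsilon+1)/H^2$ such moves.

The classes are disjoint, so the number of early moves is at most
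$$\frac nK+\frac{n(H/\varepsilon+1)}{H^2}+o(n)<n.$$
In particular, a final time exists. By Step 1, the total cost of the early moves is at most
$$\frac{\kappa n}{K}+\ln(3|B|)\frac{n(H/\varepsilon+1)}{H^2}+o(n)=\Big(r-\frac{\varepsilon}{2\ell^3}+O(1/H)\Big)n+o(n).$$

**Step 5: closing.** Follow the walk to the first final time $t'$. If $q_{t'}$ is easy, append the path and closed walk from the definition of an easy state.

Otherwise, take $t$ as in (10) and append a shortest path back to $q_t$. The resulting closed walk has weight at most
$$F+\operatorname{dist}(q_{t'},q_t)\le\varepsilon(t'-t),$$
so its mean payoff is at most $v_2$.

Treat the appended steps, and the steps after the last early move, as single-step moves. In the second case, also split the move containing time $t$ into single steps. This adds $o(n)$ moves and $o(n)$ cost. The stated bounds follow, since $H$ was chosen large. ∎

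*Proof of Proposition 5.* Form a random script as follows. Choose the number of tail plans uniformly from $\{0,\dots,2n\}$ and the number of loop plans uniformly from $\{1,\dots,2n\}$. Draw all plans independently from $\nu$.

Fix $M$ and a starting state. With probability at least
$$(2n+1)^{-2}\exp\big(-(r-\varepsilon/(3\ell^3))\,n\big),$$
the two numbers match those in Lemma 10 and each plan produces a walk equivalent to the corresponding move. The loop then returns $M$ to the state where the loop began. All its repetitions are identical and have mean at most $v_3$.

Lemma 6 finishes the proof, with $r'=r-\varepsilon/(4\ell^3)$. ∎

## 4. Proofs of Theorems 1 and 2

### Proof of Theorem 1

We prove the convergence for all $m\ge n/2$, which is convenient for Theorem 2.

**Positive rates.** Fix $x>0$. There are $v$ arbitrarily close to $f(x)$ with $R(v)>x$, and Proposition 4 applies to each.

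If $f(x)<v<1$, then $R(v)\le x$. So (2) holds with $r=x$ for every small $\varepsilon$, and Proposition 5 applies. If $f(x)=1$, no upper bound is needed.

Both propositions leave room in the exponent. Hence for every $\eta>0$ there is a neighborhood of $x$ such that, for all large $n$,
$$|V(n,m)-f(x)|\le\eta\quad\text{whenever $(\ln m)/n$ lies in that neighborhood.}$$
This proves convergence at every $x>0$, and therefore also continuity there. The upper bound uses one pure automaton, which proves item 2.

**Rate zero.** Let $0\le v<\operatorname{val}$. Take a one-state maze with every edge exiting, and draw its output from an optimal mixed action of player 1. Hoeffding's lemma [3] gives
$$z_1(v,\beta)\le\exp\big(-\beta(\operatorname{val}-v)+\beta^2/8\big).$$
Thus $R(v)\ge2(\operatorname{val}-v)^2$, and $f(x)\ge\operatorname{val}-\sqrt{x/2}$.

By Proposition 4, $\liminf V(n,m)\ge\operatorname{val}$ when $\ln m=o(n)$. Exchanging the players gives $\limsup V(n,m)\le\operatorname{val}$ whenever $m\ge n/2$, because then $\ln n=o(m)$. So $f\le\operatorname{val}$, and convergence and continuity hold at $0$. Monotonicity of $f$ now follows from its definition.

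**Large rates.** If $v>v_*$, greedy play never repeats a state in a $v$-safe maze. It therefore exits within $k$ steps, with $\Sigma\le0$. Uniformly random play reproduces it with probability at least $|B|^{-k}$. Hence $R(v)\le\ln|B|$, and $f(x)=v_*$ for $x\ge\ln|B|$.

Since $V\ge v_*$ and $V$ is nonincreasing in $m$, we also get $V(n,m)\to v_*$ when $(\ln m)/n\to\infty$.

**Uniformity.** Every sequence of pairs $(n,m)$ with $n\to\infty$ has a subsequence along which $(\ln m)/n$ converges in $[0,\infty]$. Along it, $V(n,m)-f((\ln m)/n)\to0$ by the cases above. This gives uniform convergence.

**Computability.** Let $0\le v<u\le1$. By (1), discarding plays longer than $T$ changes $z_k(v,\beta;u)$ by at most $e^{-\beta((u-v)T-k)}$. The truncated quantity is the value of a finite matrix game. So $z_k(v,\beta;u)$ is continuous in $\beta>0$, and is computable to any accuracy for rational data.

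We can therefore enumerate two kinds of certificates with rational parameters.

- An inequality $z_k(v,\beta;u)<e^{-xk}$ with $v<u$ implies $R(v)>x$. It certifies $f(x)\ge v$.
- The hypotheses of Proposition 5 with $r=x$ certify $f(x)\le v+3\varepsilon$.

Include also the trivial bounds $0$ and $1$. The certified upper bounds approach $f(x)$, as shown under "Positive rates."

For the lower bounds, suppose $R(u_0)>x$, with witnesses $k,\beta$. For rational $0\le v<u<u_0$,
$$z_k(v,\beta;u)\le z_k(u_0,\beta)<e^{-xk},$$
and by continuity $\beta$ may be replaced on the left by a nearby rational. So the certified lower bounds also approach $f(x)$. Enumerate until the two bounds are as close as required. ∎

### Proof of Theorem 2

In any equilibrium, each player receives at least his maxmin payoff in the machine game. By Theorem 1, this is $d_i(x)+o(1)$.

Conversely, let $y$ be the mean payoff of a cycle of $c$ action pairs, with $y_i>d_i(x)$ for both players. Each player uses $c$ states to follow this cycle. On a deviation by the opponent, he switches to a punishment automaton built from his remaining states. He draws that automaton in advance from an optimal mixed strategy for minimizing the opponent's payoff.

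Against this mixture, a pure automaton either conforms forever, or first deviates at a time and in a state that do not depend on the draw. In the latter case its continuation is an automaton of permitted size, independent of the punishment. Theorem 1, applied to sizes $(n,m-c)$ or $(n-c,m)$, bounds the deviator's expected payoff by $d_i(x)+o(1)<y_i$.

So $y$ is an equilibrium payoff for all large $n$. By the strictness hypothesis, such points $y$ are dense in the claimed compact limit set. ∎

## 5. Reacting to errors: proof of Theorem 3

Call a stage an *error* if $a\ne b$, and *correct* otherwise. Let $h$ be the binary entropy in nats.

### Oblivious automata

At rate $\ln2-y$, the rate–distortion bound is the solution $v_y<1/2$ of $h(v_y)=y$. It satisfies $v_y\sim y/\ln(1/y)$. A uniformly random $n$-periodic sequence guarantees it [7].

For the converse, an oblivious automaton becomes periodic within $n$ steps from any state, with some period $p\le n$. Consider the script that waits $n$ steps, guesses $p$ uniformly, and repeats a uniformly random word of length $p$. For fixed $v\in(v_y,1/2)$, it succeeds at level $v$ with probability at least
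$$\frac1n\,2^{-p}\binom{p}{\lfloor vp\rfloor}\ge n^{-O(1)}e^{-(\ln2-h(v))n}.$$
Since $h(v)>y$, Lemma 6 shows that oblivious automata asymptotically guarantee no more than $v_y$.

### A better maze

In the following maze, an error sends player 2 back an unknown distance. Finding his place again costs him almost everything he saved by allowing the error.

Let $J$ be large, $k=J^2$, and $w=\lceil2\log_2k\rceil\le J$. The states are the positions $1,\dots,k$, divided into $J$ consecutive blocks of length $J$. Play starts at position $1$.

Choose the output string $\mathbf a\in\{0,1\}^k$ uniformly among strings whose length-$w$ windows are all distinct. Two given windows of a uniform string agree with probability $2^{-w}$, even if they overlap. So there are at least $2^{k-1}$ such strings.

Independently, for each $i\ge3$, choose a uniformly random bijection from block $i$ to block $i-2$. Together these form an injection $\pi$. The transitions are as follows.

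- A correct step moves from $p$ to $p+1$, or exits if $p=k$.
- An error in block 1 or 2 is a self-loop.
- Any other error moves from $p$ to $\pi(p)$.

An error moves back at most $3J-1$ positions. So a cycle with $j$ errors has at most $3Jj$ steps, and an exiting play with $j$ errors has at most $k+3Jj$ steps. For $v=1/(6J)$, the maze is therefore $v$-safe, and
$$\Sigma\ge j/2-J/6. \tag{11}$$

### Counting exiting plays

Fix a pure strategy $\tau$. The *transcript* of an exiting play consists of $\mathbf a$ and the entries of $\pi$ that the play uses. It determines the play.

For $0\le t\le J$ we have $J!/(J-t)!\ge(J!)^{t/J}\ge(J/3)^t$. Hence a transcript using $u$ entries of $\pi$ has probability at most
$$2^{1-k}(3/J)^u. \tag{12}$$

Call an error *new* if it uses an entry of $\pi$ for the first time. Call it a *record* if it occurs on the first visit to a position in block 4 or later. Every record is new.

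Consider a record in block $i$. It lands in block $i-2$, and every further error before the play returns to block $i$ lands in block $i-2$ or earlier. To exit, the play must cross block $i-1$. So the record, or a later error, is followed by $w$ consecutive correct steps.

The *episode* of the record runs from the record through the first such $w$ steps. After the record, the episode stays in blocks before $i$, all of whose positions have already been visited. It therefore contains no other record, and episodes are disjoint. Call the last new error of each episode *hidden*.

Encode a transcript with $j$ errors, $u$ new errors and $s$ records by three items:

1. the set of positions at which the first visit is an error;
2. for each error in order, the number of consecutive correct steps following it (capped at $w$), whether it is a self-loop, and whether it is hidden;
3. for each new error that is not hidden, in order, the offset of its landing position within its block.

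There are exactly $s$ hidden errors, so the number of codes is at most
$$2^{3J}\binom ks\,(4(w+1))^j\,J^{u-s}. \tag{13}$$

**The code determines the transcript.** Replay the game. At the first visit to a position, its output is determined by $\tau$ and item 1. At later visits the output is known. The only missing information is the landing position of a hidden error, say one made at position $p$.

Item 2 gives the pattern of correct steps and errors for the rest of the episode. Together with $\tau$, this determines all outputs observed during it. The last $w$ outputs form a window in the already known part of $\mathbf a$. Windows are distinct, so they determine the position at the end of the episode.

Now trace the play backward. Correct steps and self-loops can be undone directly. Any other error after the hidden one is not new. It therefore starts either at a position whose $\pi$-value is already known, or at $p$. Since $\pi$ is injective, the landing position tells us which: if it is a known value of $\pi$, its source is known, and otherwise its source is $p$. Tracing back to the hidden error recovers $\pi(p)$, as required.

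### Conclusion

Multiply (12) by (13) and sum over $s\le u\le j$. Use
$$\sum_s\binom ksJ^{-s}=(1+1/J)^k\le e^J,\qquad \sum_{u\le j}3^u\le6^j .$$
This gives
$$\Pr(\text{exit with $j$ errors})\le2^{1-k+3J}\,e^J\,(24(w+1))^j .$$

Take $\beta=2\ln(48(w+1))=O(\ln\ln J)$. By (11),
$$\mathbb E\,\zeta(\tau,\Gamma)\le2^{1-k+3J}\,e^{J+\beta J/6}\sum_{j\ge0}2^{-j}=2^{-k}e^{O(J\ln\ln J)} .$$
This holds for every pure $\tau$, and hence for every mixed one. So for an absolute constant $C$,
$$R\Big(\frac1{6J}\Big)\ge\ln2-\frac{C\ln\ln J}{J}.$$

For small $y$, take $J=\lceil2Cy^{-1}\ln\ln(1/y)\rceil$. The right side then exceeds $\ln2-y$, so $f(\ln2-y)\ge1/(6J)$. ∎

**Remark.** The formula for $f$ involves a supremum over maze sizes, and the algorithm in Theorem 1 is not efficient. Theorem 3 rules out the natural single-letter formula. I do not know whether another closed form exists. With three or more players, correlation among the punishers raises separate questions (see [9]), which are not addressed here.

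## References

[1] E. Ben-Porath. Repeated games with finite automata. *Journal of Economic Theory* 59 (1993), 17–32.

[2] H. Chen. Bounded rationality, strategy simplification, and equilibrium. arXiv:1002.4577 (2010).

[3] W. Hoeffding. Probability inequalities for sums of bounded random variables. *Journal of the American Statistical Association* 58 (1963), 13–30.

[4] N. Littlestone. Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm. *Machine Learning* 2 (1988), 285–318.

[5] V. Makarov. Playing odds and evens with finite automata. arXiv:2005.04486 (2020).

[6] A. Neyman. Cooperation, repetition, and automata. In S. Hart and A. Mas-Colell (eds.), *Cooperation: Game-Theoretic Approaches*, NATO ASI Series F 155, Springer, 1997, 233–255.

[7] A. Neyman. Learning effectiveness and memory size. Discussion Paper 476, Center for the Study of Rationality, Hebrew University, 2008.

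[8] A. Neyman and J. Spencer. Complexity and effective prediction. *Games and Economic Behavior* 69 (2010), 165–168.

[9] G. Bavly and R. Peretz. Limits of correlation in repeated games with bounded memory. *Games and Economic Behavior* 115 (2019), 131–145.

[10] A. Rubinstein. Finite automata play the repeated prisoner's dilemma. *Journal of Economic Theory* 39 (1986), 83–96.

[11] K. Varadarajan and G. Venkataraman. Graph decomposition and a greedy algorithm for edge-disjoint paths. *Proceedings of SODA*, 2004.
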